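\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cFloc}{\dot{\mathcal{F}}_{\mathrm{loc}}}
\newcommand{\cM}{\mathring{\mathcal{M}}}
\newcommand{\bfa}{{\boldsymbol a}}\newcommand{\bff}{{\boldsymbol f}}
\newcommand{\bfg}{{\boldsymbol g}}\newcommand{\bfh}{{\boldsymbol h}}
\newcommand{\bfu}{{\boldsymbol u}}\newcommand{\bfM}{{\boldsymbol M}}
\newcommand{\N}{\mathbb{N}}\newcommand{\R}{\mathbb{R}}
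\newcommand{\grad}{\nabla_{\!\bfg}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Measurable Riemannian structures by a category argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hino showed that a strong local regular Dirichlet form of finite index $p$ admits a dense set of $p$-tuples of functions that serve as coordinates almost everywhere, and that every function in its domain can be differentiated with respect to them. We give a short proof, based on Fatou's lemma and Baire's theorem, which also shows that these tuples form a dense $G_\delta$ set. The representation of martingale additive functionals is recovered as an application.
\end{abstract}
\maketitle

\section{Introduction}

A symmetric diffusion may live on a space with no smooth structure, and one can still ask in how many directions it moves. An answer going back to Motoo and Watanabe~\cite{MW} is to count the martingales needed to represent all martingale additive functionals. Kusuoka~\cite{Ku} found that one suffices on Sierpinski gaskets. For a general strong local regular Dirichlet form $(\cE,\cF)$, Hino~\cite{Hi10} identified this number with the \emph{index} $p$, the maximal rank of the matrices of energy densities. When $p$ is finite, he went on to construct in~\cite{Hi13} coordinates $g_1,\dots,g_p\in\cF$ in terms of which $\cE$ becomes a classical Dirichlet integral. The result is called a measurable Riemannian structure, after Kigami~\cite{Ki}. Finiteness of the index is now known in wide generality, for instance under sub-Gaussian heat kernel estimates~\cite{EM}; see~\cite{CM} for a bound by the spectral dimension.

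The purpose of this paper is to give a simpler proof of the two main theorems of~\cite{Hi13}, under the same hypotheses. The first says that coordinate systems are dense in $\cF^p$, and the second is the differentiation formula. The difficulty lies in the first, because a single tuple has to be nondegenerate at almost all points at once. Our idea is to maximize the measure of the set on which the Gram determinant of a tuple $\bfg$ is nonzero. Along a line $\bfg+t\bfh$ the determinant is a polynomial in $t$, so a small perturbation of $\bfg$ is nondegenerate nearly everywhere that either $\bfg$ or $\bfh$ is. This one observation shows both that maximizers are generic and that they are coordinate systems.

Let us compare this with earlier work. The only previous proof that we know is the original one, which extends that of~\cite[Proposition~2.7]{Hi10}; the appendix of~\cite{HS} adapts the latter to one-forms. It selects versions of the energy densities by martingale convergence and assembles them into a bounded operator on $\ell_2$ at each point. It then identifies the codimension of the kernel with the pointwise index, using several results of~\cite{Hi10}, and applies Fubini's theorem with a nondegenerate Gaussian measure on $\ell_2$. None of these steps is needed here. Our strategy of perturbing along lines and then using category is borrowed from the theory of vector measures. There, Rybakov~\cite{Ry} proved that a Banach space valued measure $\lambda$ is absolutely continuous with respect to $|x^*\lambda|$ for some functional $x^*$, and Walsh~\cite{Wa} proved that such functionals form a dense $G_\delta$ set. Lemma~\ref{lem:generic} is an analogue for determinants, and we prove it without using their theorems. The semicontinuity step in it is like the one in the proof of~\cite[Proposition~2.10]{Hi10}. Once the coordinates are available, the formula for the gradient and the idea behind the application are Hino's, and we only shorten the verifications.

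Section~2 contains the definitions and an elementary lemma. The two main theorems are proved in Section~3. In Section~4 we deduce the stochastic integral representation of~\cite[Theorem~4.2]{Hi13}.

\section{Index and energy densities}

Throughout, $(\cE,\cF)$ is a strong local regular Dirichlet form on $L^2(X;m)$ in the sense of~\cite{FOT}. Thus the state space $X$ is locally compact, separable and metrizable, $m$ is a Radon measure of full support, and $\cF$ is a separable Hilbert space with squared norm $\cE(f,f)+\|f\|_{L^2(X;m)}^2$. We use the following properties of the energy measures~\cite[Section~3.2]{FOT}. The finite signed Borel measure $\mu_{\la f,h\ra}$ is symmetric and bilinear in $f,h\in\cF$, the measure $\mu_{\la f\ra}:=\mu_{\la f,f\ra}$ is nonnegative, and
\begin{equation}\label{eq:total}
\mu_{\la f,h\ra}(X)=2\cE(f,h).
\end{equation}
The space $\cFloc$ of functions locally in $\cF$ in the broad sense enters only in the statement of Theorem~\ref{th:diff}. All we need is that for $f\in\cF$ and $c\in\R$ it contains $f+c$, and $\mu_{\la f+c\ra}=\mu_{\la f\ra}$; see~\cite[Section~3.2]{FOT} and~\cite[Theorem~4.1]{Kuw}.

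The next two definitions come from~\cite{Hi10}.

\begin{definition}
We call a $\sigma$-finite Borel measure $\nu$ \emph{energy-dominant} if $\mu_{\la f\ra}\ll\nu$ for all $f\in\cF$. It is a \emph{minimal energy-dominant measure} (m.e.d.m.) if it is, in addition, absolutely continuous with respect to every energy-dominant measure.
\end{definition}

To obtain one, take a dense sequence $\{f_n\}$ in $\cF$ and put $\nu=\sum_n 2^{-n}(1+\cE(f_n,f_n))^{-1}\mu_{\la f_n\ra}$. If $\nu(B)=0$, the Schwarz inequality gives $\mu_{\la f\ra}(B)=\mu_{\la f-f_n\ra}(B)\le2\cE(f-f_n,f-f_n)$ for all $n$, so $\mu_{\la f\ra}(B)=0$. Minimality is clear.

The m.e.d.m.'s form one class of equivalent measures, and passing to another member of the class multiplies all densities by the same positive function. This affects none of our theorems, so \emph{we fix a finite m.e.d.m.~$\nu$}. The abbreviation ``a.e.'' refers to $\nu$, and we take Borel versions of all functions. For $f,h\in\cF$ and $\bff=(f_1,\dots,f_N)\in\cF^N$, write
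\[
\Gamma(f,h)=\frac{d\mu_{\la f,h\ra}}{d\nu},\qquad
Z_\bff=\bigl(\Gamma(f_i,f_j)\bigr)_{i,j=1}^N .
\]

\begin{definition}\label{def:index}
The \emph{pointwise index} $p(\cdot)$ is the a.e.\ smallest measurable function $X\to\{0,1,\dots,\infty\}$ such that
\begin{equation}\label{eq:rank}
\rank Z_\bff(x)\le p(x)\quad\text{a.e.,}\qquad\text{for each $N\in\N$ and $\bff\in\cF^N$.}
\end{equation}
That is, it is the essential supremum of the family of functions $\rank Z_\bff$. The \emph{index} is the number $p=\|p(\cdot)\|_{L^\infty(X;\nu)}$.
\end{definition}

The following facts appear in~\cite[Section~2]{Hi10}; we include their proofs.

\begin{lem}\label{lem:basic}
\textup{(i)} Each $Z_\bff$ is a.e.\ nonnegative definite.
\textup{(ii)} The map $\Gamma\colon\cF\times\cF\to L^1(X;\nu)$ is continuous.
\textup{(iii)} $p(x)\ge1$ a.e.
\end{lem}

\begin{proof}
(i) Outside one null set, $(\bfa,Z_\bff\,\bfa)=\Gamma(\sum_ia_if_i,\sum_ia_if_i)\ge0$ for all $\bfa\in\mathbb{Q}^N$.

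(ii) By (i), $\Gamma(f,h)^2\le\Gamma(f,f)\Gamma(h,h)$ a.e. Hence $\|\Gamma(f,h)\|_{L^1}\le2\cE(f,f)^{1/2}\cE(h,h)^{1/2}$ by~\eqref{eq:total}, and $\Gamma$ is bilinear.

(iii) By~\eqref{eq:rank}, no $\mu_{\la f\ra}$ charges $\{p(\cdot)=0\}$. The restriction of $\nu$ to $\{p(\cdot)\ge1\}$ is therefore energy-dominant, and $\nu$ is absolutely continuous with respect to it.
\end{proof}

\begin{example}
For Brownian motion on the flat $n$-torus, we may take $\nu=m$. Then $\Gamma(f,h)=(\nabla f,\nabla h)$, $p(x)=n$, and $\det Z_\bfg$ is the squared Jacobian of $\bfg\in\cF^n$. Every smooth $\bfg$ is degenerate somewhere, so one should expect nondegeneracy only almost everywhere. For a form whose pointwise index is not constant, see~\cite[Example~2.3]{Hi13}.
\end{example}

\section{Construction of the measurable Riemannian structure}

Assume from now on that $1\le p<\infty$. For $\bfg\in\cF^p$ and $r\le p$, put $Z_{\bfg,r}=Z_{(g_1,\dots,g_r)}$. The sets of coordinate systems considered in~\cite{Hi13} are
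\begin{align*}
\cG&=\{\bfg\in\cF^p\mid Z_{\bfg,p(x)}(x)\text{ is invertible for a.e.\ }x\},\\
\hat\cG&=\{\bfg\in\cG\mid \text{each of }\mu_{\la g_1\ra},\dots,\mu_{\la g_p\ra}\text{ is an m.e.d.m.}\}.
\end{align*}
The following theorem contains~\cite[Theorem~3.1]{Hi13}, which asserts their density.

\begin{theorem}\label{th:dense}
Both $\cG$ and $\hat\cG$ are dense $G_\delta$ subsets of $\cF^p$.
\end{theorem}

For $r\in\N$ and $\bfg\in\cF^r$, let $S(\bfg)=\{x\in X\mid\det Z_\bfg(x)\ne0\}$. By~\eqref{eq:rank}, this set is contained in $\{p(\cdot)\ge r\}$ up to a null set. We show that equality is typical.

\begin{lem}\label{lem:generic}
For every $r\in\N$, the set
\[
\cG_r=\bigl\{\bfg\in\cF^r\bigm| S(\bfg)=\{p(\cdot)\ge r\}\text{ up to a null set}\bigr\}
\]
is a dense $G_\delta$ subset of $\cF^r$.
\end{lem}

\begin{proof}
Put $V(\bfg)=\nu(S(\bfg))$ and $s=\sup_{\cF^r}V<\infty$.

The function $V$ is lower semicontinuous. Indeed, let $\bfg_n\to\bfg$. By Lemma~\ref{lem:basic}(ii), we may pass to a subsequence along which $V(\bfg_n)$ tends to its lower limit and $Z_{\bfg_n}\to Z_\bfg$ a.e. Almost every point of $S(\bfg)$ then lies in $S(\bfg_n)$ for all large $n$, and Fatou's lemma applies.

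Next, let $\bfg,\bfh\in\cF^r$. By bilinearity, $Z_{\bfg+t\bfh}=Z_\bfg+tW+t^2Z_\bfh$ a.e., simultaneously for all rational $t$, with a matrix function $W$ independent of $t$. At each point $x$, the determinant of the right-hand side is a polynomial in $t$ with constant term $\det Z_\bfg(x)$ and with $\det Z_\bfh(x)$ as the coefficient of $t^{2r}$. For $x\in S(\bfg)\cup S(\bfh)$ this polynomial is nonzero, so it has finitely many roots. Thus almost every such $x$ lies in $S(\bfg+\bfh/n)$ for all large $n$, and Fatou's lemma gives
\begin{equation}\label{eq:key}
\nu\bigl(S(\bfg)\cup S(\bfh)\bigr)\le\liminf_{n\to\infty}V(\bfg+\bfh/n).
\end{equation}

The sets $U_k=\{V>s-1/k\}$, $k\in\N$, are open and nonempty. They are also dense: if $\bfh\in U_k$ and $\bfg$ is arbitrary, then $\bfg+\bfh/n\in U_k$ for large $n$ by~\eqref{eq:key}. By Baire's theorem, $\{V=s\}=\bigcap_kU_k$ is a dense $G_\delta$ set.

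It remains to identify this set with $\cG_r$. Let $V(\bfg)=s$. The right-hand side of~\eqref{eq:key} is at most $s=\nu(S(\bfg))$, so for every $\bfh\in\cF^r$ the matrix $Z_\bfh$ is singular a.e.\ outside $S(\bfg)$. A nonnegative definite matrix of rank at least $r$ has an invertible principal submatrix of size $r$: write it as a Gram matrix and select $r$ independent vectors. Hence $\rank Z_\bff\le r-1$ a.e.\ outside $S(\bfg)$, for every $N$ and every $\bff\in\cF^N$. The minimality in Definition~\ref{def:index} yields $p(x)\le r-1$ a.e.\ outside $S(\bfg)$, that is, $\bfg\in\cG_r$. In particular $s=\nu(\{p(\cdot)\ge r\})$, and so $\{V=s\}=\cG_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dense}]
Leading blocks of a positive definite matrix are invertible, which gives the first identity below. By Lemma~\ref{lem:basic}(iii), $g\in\cG_1$ means that $\Gamma(g,g)>0$ a.e., or equivalently that $\mu_{\la g\ra}$ is an m.e.d.m. This gives the second:
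\[
\cG=\bigcap_{r=1}^p\bigl(\cG_r\times\cF^{p-r}\bigr),\qquad
\hat\cG=\cG\cap(\cG_1)^p .
\]
Both are finite intersections of dense $G_\delta$ subsets of the complete space $\cF^p$.
\end{proof}

We turn to differentiation. Let $\bfg\in\cG$ and $f\in\cF$, and fix versions of the finitely many densities $\Gamma(f,f)$, $\Gamma(f,g_i)$ and $\Gamma(g_i,g_j)$. For $x\in X$ with $r=p(x)\in\{1,\dots,p\}$ and for $\bfa\in\R^r$, set
\begin{align*}
\bfu(x)&=\bigl(\Gamma(f,g_i)(x)\bigr)_{i=1}^r,\\
Q_x(\bfa)&=\Gamma(f,f)(x)-2(\bfu(x),\bfa)+(Z_{\bfg,r}(x)\bfa,\bfa).
\end{align*}
Thus $Q_x(\bfa)$ is the energy density of $f-\sum_{i\le r}a_ig_i$ at $x$, expanded by bilinearity.

\begin{lem}\label{lem:kernel}
For a.e.\ $x$, the only zero of $Q_x$ is $\bfa=Z_{\bfg,r}(x)^{-1}\bfu(x)$, where $r=p(x)$. This vector satisfies $\Gamma(f,f)(x)=(Z_{\bfg,r}(x)\bfa,\bfa)$.
\end{lem}

\begin{proof}
For a.e.\ $x$, the matrix $A=Z_{(g_1,\dots,g_r,f)}(x)$ is nonnegative definite, and it is singular by~\eqref{eq:rank}. Its upper left block $Z_{\bfg,r}(x)$ is invertible, so its kernel contains a vector with last entry $-1$. Now $Q_x(\bfa)$ is the quadratic form of $A$ evaluated at $(a_1,\dots,a_r,-1)$, and it vanishes exactly when $A$ annihilates this vector. The latter condition reads $Z_{\bfg,r}(x)\bfa=\bfu(x)$ and $(\bfu(x),\bfa)=\Gamma(f,f)(x)$.
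\end{proof}

The second main theorem is~\cite[Theorem~3.4]{Hi13}. A tilde denotes a real-valued quasi-continuous version.

\begin{theorem}\label{th:diff}
Let $\bfg\in\cG$ and $f\in\cF$. Up to null sets, there is exactly one measurable map $\grad f=(\partial^{(1)}f,\dots,\partial^{(p)}f)\colon X\to\R^p$ with the following two properties at a.e.\ $x$.
\begin{enumerate}
\item[(a)] $\partial^{(i)}f(x)=0$ whenever $i>p(x)$.
\item[(b)] The remainder $R_x$ in the expansion
\[
\tilde f(y)-\tilde f(x)=\sum_{i=1}^{p(x)}\partial^{(i)}f(x)\bigl(\tilde g_i(y)-\tilde g_i(x)\bigr)+R_x(y),\qquad y\in X,
\]
belongs to $\cFloc$ and satisfies $(d\mu_{\la R_x\ra}/d\nu)(x)=0$.
\end{enumerate}
Furthermore, for all $f,h\in\cF$,
\begin{equation}\label{eq:rep}
\Gamma(f,h)=(Z_\bfg\grad f,\grad h)\ \text{ a.e.,}\qquad
\cE(f,h)=\frac12\int_X(Z_\bfg\grad f,\grad h)\,d\nu .
\end{equation}
\end{theorem}

Since $R_x$ varies with $x$, the value of its density at $x$ requires a convention, and we use that of~\cite{Hi13}. The function $R_x$ differs by a constant from $f-\sum_{i\le p(x)}\partial^{(i)}f(x)g_i$, and one sets
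\[
\frac{d\mu_{\la R_x\ra}}{d\nu}(x):=Q_x\bigl(\partial^{(1)}f(x),\dots,\partial^{(p(x))}f(x)\bigr).
\]
A different choice of versions changes this only for $x$ in a null set.

\begin{proof}[Proof of Theorem~\ref{th:diff}]
As $R_x$ is an element of $\cF$ plus a constant, it always lies in $\cFloc$. By Lemma~\ref{lem:kernel}, conditions (a) and (b) therefore hold if and only if, for a.e.\ $x$, the vector $\grad f(x)$ is $Z_{\bfg,p(x)}(x)^{-1}\bfu(x)$ followed by zeros. This formula is measurable in $x$ and linear in $f$. The lemma also gives the first identity in~\eqref{eq:rep} for $h=f$. Polarization extends it to all $h$, and the second identity follows from~\eqref{eq:total}.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:generic} gives somewhat more.

(1) It does not use $p<\infty$. So, whatever the index, there is a dense $G_\delta$ set of sequences in $\cF^\N$ in which, for every $r$, any $r$ terms with distinct indices form an element of $\cG_r$.

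(2) Let $\mathcal B$ be a Banach space embedded continuously and densely in $\cF$. Then $U_k\cap\mathcal B^r$ is open and nonempty in $\mathcal B^r$, hence dense in $\mathcal B^r$ by~\eqref{eq:key}. Thus $\hat\cG\cap\mathcal B^p$ is a dense $G_\delta$ subset of $\mathcal B^p$. For example, the coordinates may be chosen bounded and continuous, or they may be chosen in the domain of the generator.
\end{remark}

\section{Application to martingale representation}

Let $\cM$ be the space of martingale additive functionals of finite energy of the diffusion associated with $(\cE,\cF)$. It is a Hilbert space under the energy form $e(\cdot,\cdot)$~\cite[Theorem~5.2.1]{FOT}, and we write $e(M)=e(M,M)$. For $f\in\cF$, let $M^{[f]}\in\cM$ be the martingale part in the Fukushima decomposition of $f$. We use two standard facts about stochastic integrals. First, for bounded Borel functions $\varphi,\psi$ and for $f,h\in\cF$,
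\begin{equation}\label{eq:ito}
e\bigl(\varphi\bullet M^{[f]},\psi\bullet M^{[h]}\bigr)=\frac12\int_X\varphi\psi\,\Gamma(f,h)\,d\nu
\end{equation}
\cite[Theorem~5.2.3 and Section~5.6]{FOT}. Second, the integrals $\varphi\bullet M^{[f]}$ span a dense subspace of $\cM$~\cite[Lemma~5.6.3]{FOT}.

Fix $\bfg\in\cG$. Let $L^2(X\to\R^p;\bfM^{[\bfg]})$ consist of the measurable maps $\bfh\colon X\to\R^p$ for which
\[
\|\bfh\|^2:=\frac12\int_X(Z_\bfg\bfh,\bfh)\,d\nu<\infty .
\]
For bounded $\bfh$, put $\bfh\bullet\bfM^{[\bfg]}=\sum_ih_i\bullet M^{[g_i]}$. Then $e(\bfh\bullet\bfM^{[\bfg]})=\|\bfh\|^2$ by~\eqref{eq:ito}. A general $\bfh$ is the limit of its truncations $1_{\{|\bfh|\le k\}}\bfh$ in the seminorm $\|\cdot\|$, so the integral extends to the whole space, linearly and isometrically. We now recover~\cite[Theorem~4.2]{Hi13}.

\begin{theorem}
Every $M\in\cM$ can be written as $M=\bfh\bullet\bfM^{[\bfg]}$, where $\bfh\in L^2(X\to\R^p;\bfM^{[\bfg]})$ and, for a.e.\ $x$, $h_i(x)=0$ whenever $i>p(x)$. Such an $\bfh$ is unique up to null sets. For $M=M^{[f]}$ it equals $\grad f$.
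\end{theorem}

\begin{proof}
Let $\cH$ be the space of maps $\bfh$ as in the statement, modulo equality a.e. Multiply the first $p(x)$ components of $\bfh(x)$ by the square root of the positive definite matrix $Z_{\bfg,p(x)}(x)/2$. This maps $\cH$ isometrically onto the closed subspace of $L^2(X\to\R^p;\nu)$ defined by the same vanishing condition. So $\cH$ is a Hilbert space, and the isometry $\cH\ni\bfh\mapsto\bfh\bullet\bfM^{[\bfg]}$ is injective with closed range.

Let $f\in\cF$ and let $\varphi$ be a bounded Borel function. Then $\varphi\grad f\in\cH$ by~\eqref{eq:rep}. With $\varphi_k=1_{\{|\grad f|\le k\}}\varphi$, identity~\eqref{eq:ito} and Theorem~\ref{th:diff}(b) give
\[
e\bigl(\varphi_k\bullet M^{[f]}-(\varphi_k\grad f)\bullet\bfM^{[\bfg]}\bigr)
=\frac12\int_X\varphi_k(x)^2\,\frac{d\mu_{\la R_x\ra}}{d\nu}(x)\,\nu(dx)=0 .
\]
Letting $k\to\infty$, we obtain $\varphi\bullet M^{[f]}=(\varphi\grad f)\bullet\bfM^{[\bfg]}$. The range is therefore dense, hence equal to $\cM$. The choice $\varphi=1$ gives the last assertion.
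\end{proof}

\end{document}
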